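# Testing $k$-Factor-Criticality by Matrix Inversion, and the Approximation Threshold of Matching Extension

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph is $k$-factor-critical if it has a perfect matching after the deletion of any $k$ vertices. It is $k$-extendable if every matching of size $k$ lies in a perfect matching. Very recently, Lu, Nan, and Yuan gave the first polynomial-time test for the former property, with running time $O(n^7)$. The latter property is co-NP-complete, and its approximability and parameterized complexity have, to our knowledge, remained open.

We settle both questions and give a much faster test for factor-criticality. The test is randomized and takes $O(n^\omega+k^2n^{\omega-1})$ time, which is matrix multiplication time for $k\le\sqrt n$. A deterministic version takes $O(kn^5\log n)$ time. Both rest on a parity theorem, which shows that one canonical cut per vertex suffices to expose an obstruction. By a theorem of Favaron, the test approximates the extendability of a graph within a factor of $2$. We prove that this factor is optimal unless $\mathrm P=\mathrm{NP}$, and that under ETH it is optimal even in fixed-parameter time. We also prove that deciding $k$-extendability is co-W[1]-hard.

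## 1 Introduction

How much of a graph can be deleted, or matched in advance, before it loses its last perfect matching? This question is a classical theme of matching theory. We first fix the two standard ways of making it precise.

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. Let $0\le k\le n-2$ with $k\equiv n\pmod 2$. A *witness* is a set $X$ of $k$ vertices such that $G-X$ has no perfect matching. The graph is *$k$-factor-critical* if it has no witness [9, 29]. The cases $k=1$ and $k=2$ are the factor-critical and the bicritical graphs.

Now suppose that $G$ is connected and has a perfect matching. A matching *extends* if some perfect matching contains it. For $0\le k\le n/2-1$, the graph is *$k$-extendable* if every matching of size $k$ extends. Plummer [24] showed that $k$-extendable graphs are $(k-1)$-extendable. The *extendability* $\mathrm{ext}(G)$ is the largest $k$ for which $G$ is $k$-extendable.

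In bipartite graphs, $\mathrm{ext}(G)$ can be computed in polynomial time [19]. The general case stayed open until Hackfeld and Koster [17] proved that it is co-NP-complete when $k$ is part of the input. For fixed $k$, one can try all $m^k$ candidate matchings. We know of no earlier result on whether $k$ can be removed from the exponent, or on how well $\mathrm{ext}(G)$ can be approximated.

Factor-criticality turned out to be easier. Lu, Nan, and Yuan [22] recently showed how to decide it deterministically in $O(n^7)$ time, for all $k$.

### 1.1 Our results

Let $\omega>2$ be a constant such that $n\times n$ matrices over prime fields can be multiplied with $O(n^\omega)$ field operations. One can take $\omega=2.372$ [2]. Our first result improves the bound of [22] for every $k$.

**Theorem 1.** *Let $1\le k\le n-2$ with $k\equiv n\pmod 2$, and let $0<\delta<1/2$. We can decide whether $G$ is $k$-factor-critical, and find a witness if it is not,*

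- *in $O((n^\omega+k^2n^{\omega-1})\log(1/\delta))$ time, with error probability at most $\delta$;*
- *deterministically in $O(kn^5\log n)$ time.*

For constant $\delta$, the randomized bound is $O(n^{2.372})$ when $k\le\sqrt n$, and it never exceeds $O(n^{3.372})$.

Our second result determines the approximation threshold of extendability. We write ETH for the Exponential Time Hypothesis.

**Theorem 2.**

1. *In polynomial time we can compute an integer $t$ with $t\le\mathrm{ext}(G)\le 2t+1$. If $G$ is not bipartite, then with high probability this takes $\widetilde O(n^\omega+t^2n^{\omega-1})$ time.*
2. *For every $\varepsilon>0$, given $G$ and $t\ge1/\varepsilon$, it is NP-hard to distinguish $\mathrm{ext}(G)\le t$ from $\mathrm{ext}(G)\ge(2-\varepsilon)t$. Under ETH, this cannot be done in time $g(t)n^{O(1)}$ for any computable $g$.*

The polynomial-time claim in part 1 can also be obtained by combining [22] with [10, 19]. What is new in Theorem 2 is the running time and the matching lower bound.

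The same reduction shows that exhaustive search is nearly optimal for the exact problem.

**Theorem 3.** *Deciding whether a graph is not $k$-extendable is W[1]-hard with parameter $k$. Under ETH, it cannot be done in time $g(k)n^{o(k/\log k)}$ for any computable $g$.*

### 1.2 Related work

Tutte [28] showed that $G$ has a perfect matching exactly when a certain skew-symmetric matrix of indeterminates is nonsingular. Lovász [21] turned this into a randomized algorithm. Rabin and Vazirani [25] and Cheriyan [5] used the inverse of this matrix, and their methods test bicriticality in matrix multiplication time. For larger fixed $k$, inspecting all $k\times k$ principal minors of the inverse takes $O(n^\omega+n^k)$ time.

Cunningham and Geelen [7] described the rank of an arbitrary submatrix of the Tutte matrix in terms of *path-matchings*. Their min–max formula was simplified in [11], and a structure theorem appears in [27]. Our Proposition 5 is a special case of this theory. We include a short proof, in the style of Geelen's algebraic treatment of the Gallai–Edmonds decomposition [14].

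Computing connectivity as the rank of a small random projection of an inverse matrix goes back to Linial, Lovász, and Wigderson [20]; see also [1, 6]. Grouping vertices by their inclusion-wise minimum cut towards a fixed root is a technique from directed edge connectivity, used by Gabow [12] and by Georgiadis, Kipouridis, Kosinas, Papadopoulos, and Parotsidis [15].

### 1.3 Overview of our techniques

**A relaxation that is off by one.** A graph fails to be $k$-factor-critical exactly when it has a vertex set $Z$, separated from some vertex $u$, whose number of neighbors minus its number of odd components is below $k$. We pick a vertex $v\in Z$ and stop counting the component of $v$. The minimum of the relaxed quantity is a matrix rank. It exceeds the quantity we want by at most one, but this one unit decides the answer.

**Minimal cuts and parity.** For each $v$ we keep only the inclusion-wise minimum minimizer. The component of $v$ in this set may be even, even when another minimizer has an odd component at $v$. We show that this cannot happen for all vertices of an odd component at once. If it did, that component would split into classes of even size.

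**One inversion for all vertices.** Each minimal cut is the support of a single vector. For a fixed root $u$, all these vectors can be obtained from the inverse of the Tutte matrix by a few matrix products.

**Edges that count twice.** For the lower bounds, we build graphs in which a matching fails to extend only by violating Hall's condition. An edge of the matching normally removes one neighbor of the violating set. Edges that encode satisfied constraints remove two, which produces the factor $2$.

### 1.4 Comparison to previous work

**One kind of obstruction.** The algorithm of [22] has two branches. For obstructions with two components, it searches the minimum vertex separations for one of odd parity. For larger obstructions, it extracts candidates from disjoint paths and auxiliary matchings. Our parity theorem covers both cases.

**Fewer candidates.** That algorithm examines $\Theta(n^2)$ pairs of vertices and up to $\Theta(n^2)$ candidates per pair, and it tests each candidate by a matching computation. One randomized trial of ours examines $O(n)$ pairs and one candidate per pair.

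**Limitations.** Our bound exceeds $n^\omega$ when $k$ grows faster than $\sqrt n$. The algorithm of Theorem 2 estimates $\mathrm{ext}(G)$ but does not output a matching that fails to extend.

## 2 Technical Overview

This section states three propositions and derives Theorem 1 and the first part of Theorem 2 from them. The propositions are proved in Sections 3–5, and the lower bounds in Section 6.

### 2.1 Preliminaries and notation

For $Z\subseteq V$, let $N(Z)$ be the set of vertices outside $Z$ that have a neighbor in $Z$, and let $N[Z]=Z\cup N(Z)$. The *components of $Z$* are the vertex sets of the components of $G[Z]$. We write $\mathrm{odd}(Z)$ for the number of those of odd size. By Tutte's theorem [28], a graph has a perfect matching if and only if $\mathrm{odd}(V\setminus S)\le|S|$ for all $S\subseteq V$.

A set $Z$ *avoids* a vertex $u$ if $u\notin N[Z]$, or equivalently $Z\cap N[u]=\emptyset$. A *fragment* is a nonempty set that avoids some vertex. Its *surplus* is
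$$f(Z)=|N(Z)|-\mathrm{odd}(Z).$$
Since $\mathrm{odd}(Z)\equiv|Z|\pmod 2$, we have
$$f(Z)\equiv|N[Z]|\pmod 2. \tag{1}$$
A vertex is a *good root* if it is avoided by some fragment of surplus less than $k$.

**Lemma 4.** *Let $0\le k\le n-2$ with $k\equiv n\pmod 2$.*

1. *From a fragment of surplus less than $k$, we can construct a witness in linear time.*
2. *If a witness exists, then there are at least $(n-k)/2$ good roots. If, in addition, $M$ is a perfect matching of $G$, then among any $k/2$ edges of $M$ some endpoint is a good root.*

*Proof.* (1) Let $f(Z)<k$, and put $S=N(Z)$ and $A=V\setminus N[Z]$. If $|S|\ge k$, let $X$ be any $k$-subset of $S$. Then $|S\setminus X|<\mathrm{odd}(Z)$, so $S\setminus X$ violates Tutte's condition in $G-X$.

Suppose that $|S|<k$, and put $t=n-k$. Then $2\le t<|Z|+|A|$, and both $Z$ and $A$ are nonempty. Hence $\max(0,t-|A|)<\min(|Z|,t)$, and the closed interval between these two integers contains an odd integer $i$. Keep $i$ vertices of $Z$ and $t-i$ vertices of $A$, and let $X$ consist of all other vertices. No edge joins $Z$ to $A$, so $G-X$ has no perfect matching.

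(2) Apply Tutte's theorem to $G-X$ for a witness $X$. As $G-X$ has even order, we obtain $S\supseteq X$ with
$$\mathrm{odd}(V\setminus S)\ge|S|-k+2\ge2 .$$
For $u\notin S$, let $Z$ be the union of the odd components of $V\setminus S$ that do not contain $u$. This is a fragment that avoids $u$, and $f(Z)\le|S|-(|S|-k+1)<k$. So every vertex outside $S$ is a good root.

The displayed inequality gives $n-|S|\ge|S|-k+2$, and thus $n-|S|\ge(n-k)/2$. Finally, $M$ has an edge from each odd component of $V\setminus S$ to $S$. So at most $k-2$ vertices of $S$ are matched inside $S$, and fewer than $k/2$ edges of $M$ lie in $S$. ∎

Thus $G$ is $k$-factor-critical if and only if all its fragments have surplus at least $k$. In particular, a $k$-factor-critical graph with $k\ge2$ is $(k-2)$-factor-critical.

### 2.2 Minimal cuts

Let $u$ and $v$ be distinct nonadjacent vertices. A *$(u,v)$-cut* is a set $Z$ that contains $v$ and avoids $u$. Its *value* is
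$$f_v(Z)=|N(Z)|-\#\{\text{odd components of }Z\text{ that do not contain }v\}.$$
So $f_v(Z)=f(Z)+1$ if the component of $v$ is odd, and $f_v(Z)=f(Z)$ otherwise. Let $\lambda(u,v)$ be the minimum value of a $(u,v)$-cut.

Fix an odd prime $p$, and let $\mathbb K$ be the field of rational functions over $\mathbb F_p$ in variables $t_e$, $e\in E$. The *Tutte matrix* $T$ is the skew-symmetric $V\times V$ matrix with $T[x,y]=-T[y,x]=\pm t_{xy}$ for $xy\in E$, and with zeros elsewhere. We write $T[I,J]$ for its submatrix with rows $I$ and columns $J$. Define
$$K(u,v)=\{z\in\mathbb K^V:\ z\text{ vanishes on }N[u],\text{ and }Tz\text{ vanishes outside }N[v]\}.$$
Let $Z(u,v)$ be the union of the supports of the vectors in $K(u,v)$.

**Proposition 5.** *We have $\lambda(u,v)=|N[v]|-\dim K(u,v)$. The set $Z(u,v)$ is a $(u,v)$-cut of value $\lambda(u,v)$, and it is contained in every $(u,v)$-cut of that value.*

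The next proposition is our main structural result. It says that these minimal cuts recover the unit lost in passing from $f$ to $f_v$.

**Proposition 6 (Parity theorem).** *If $u$ is a good root, then $f(Z(u,v))<k$ for some $v\notin N[u]$.*

### 2.3 Computing the minimal cuts

**Proposition 7.**

1. *Suppose that $G$ has a perfect matching and minimum degree greater than $k$. Let $U$ be a set of $O(n/(n-k))$ vertices. In $O(n^\omega+k^2n^{\omega-1})$ time, and with success probability at least $4/5$, we can compute $Z(u,v)$ and its surplus for all $u\in U$ and $v\notin N[u]$ with $\lambda(u,v)\le k$.*
2. *In any graph, a single set $Z(u,v)$ can be computed deterministically in $O(n^4\log n)$ time.*

### 2.4 Proof of the main theorem

*Proof of Theorem 1.* We begin with three reductions.

First, we test whether $G$ has a matching of size $\lfloor n/2\rfloor$. We use either a deterministic polynomial-time matching algorithm, in $O(n^3)$ time, or $O(\log(1/\delta))$ repetitions of Lovász's $O(n^\omega)$-time test [21]. Suppose that there is no such matching. Take a maximal matching $F$, and choose a $k$-set $X$ that contains as many edges of $F$ as possible. If $X$ contains $\lfloor k/2\rfloor$ of them, then a perfect matching of $G-X$ would give a matching of size $\lfloor n/2\rfloor$ in $G$. Otherwise $X$ contains all of $F$, and $G-X$ has no edges. In both cases $X$ is a witness.

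Second, if $n$ is odd, we add a vertex adjacent to all others and increase $k$ by one. The fragments stay the same, and every surplus grows by one. So we may assume that $k$ is even and that $G$ has a perfect matching.

Third, a vertex of degree at most $k$ is by itself a fragment of surplus less than $k$. So we may assume that the minimum degree exceeds $k$.

By Lemma 4, it remains to find a fragment of surplus less than $k$, if there is one. We use Algorithm 1.

> **Algorithm 1:** Search for a fragment of surplus less than $k$
>
> 1. Repeat the following steps $\lceil\log_2(2/\delta)\rceil$ times.
>    - (a) Sample a set $U$ by drawing $\lceil4n/(n-k)\rceil$ vertices independently and uniformly.
>    - (b) Apply Proposition 7(1) to $U$.
>    - (c) Take a reported set of least reported surplus, if any. Check directly whether it is a fragment of surplus less than $k$. If it is, return it.
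> 2. Report that $G$ is $k$-factor-critical.

Because of step (c), every returned fragment is valid. Suppose now that $G$ is not $k$-factor-critical. By Lemma 4, the set $U$ contains a good root $u$ with probability at least $1-e^{-2}$. By Proposition 6, some $v$ then satisfies $f(Z(u,v))<k$. This implies $\lambda(u,v)\le k$, so step (b) reports $Z(u,v)$ whenever it succeeds.

Each repetition therefore succeeds with probability at least $4/5-e^{-2}>1/2$, and all of them fail with probability at most $\delta/2$. We allow error $\delta/2$ in the first reduction. The running time follows from Proposition 7(1).

For the deterministic algorithm, let $U$ consist of the endpoints of $k/2$ edges of a perfect matching. By Lemma 4, it contains a good root if a witness exists. We compute $Z(u,v)$ and its surplus for all $u\in U$ and $v\notin N[u]$. There are at most $kn$ such pairs, so Proposition 7(2) gives the bound $O(kn^5\log n)$. ∎

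### 2.5 Approximating the extendability

We use the following theorem of Favaron [10], also found by Liu and Yu (see [30]): *for even $q$, every connected non-bipartite $q$-extendable graph on more than $2q$ vertices is $q$-factor-critical.*

*Proof of Theorem 2(1).* If $G$ is bipartite, we compute $\mathrm{ext}(G)$ exactly [19]. Otherwise, let $c$ be the largest even integer for which $G$ is $c$-factor-critical. It exists because $G$ has a perfect matching. We find $c$ by doubling and binary search, with $O(\log n)$ calls to Theorem 1, each with $k\le2c+2$. We return $t=c/2$.

Deleting the endpoints of any $t$ disjoint edges leaves a perfect matching, so $\mathrm{ext}(G)\ge t$. Conversely, let $q$ be the largest even integer with $q\le\mathrm{ext}(G)$. Favaron's theorem gives $q\le c$, and so $\mathrm{ext}(G)\le2t+1$. ∎

## 3 Minimal cuts and the Tutte matrix

We prove Proposition 5. Throughout this section, $u$ and $v$ are fixed, $K=K(u,v)$, and $\rho=|N[v]|-\dim K$. Recall that every skew-symmetric matrix over $\mathbb K$ has even rank.

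**Lemma 8.** *Every $(u,v)$-cut $Z$ satisfies $f_v(Z)\ge\rho$. If equality holds, then $Z(u,v)\subseteq Z$.*

*Proof.* Let $B$ be the component of $v$ in $Z$, and let $C_1,\dots,C_q$ be the other odd components. Each matrix $T[C_i,C_i]$ has odd order, so it has a nonzero null vector $z_i$. We extend $z_i$ by zeros. Let $Y$ be the span of $z_1,\dots,z_q$ and of the unit vectors of $B$. It has dimension $|B|+q$.

Every $z\in Y$ is supported on $Z$, and hence vanishes on $N[u]$. Moreover, $Tz$ is supported on $B\cup N(Z)$, a set that contains $N[v]$. Let $Y'$ be the subspace of $Y$ on which $Tz$ also vanishes on $(B\cup N(Z))\setminus N[v]$. Then $Y'\subseteq K$, and
$$\dim Y'\ \ge\ |B|+q-\bigl(|B|+|N(Z)|-|N[v]|\bigr)\ =\ |N[v]|-f_v(Z).$$
This gives $f_v(Z)\ge\rho$. If equality holds, then $Y'=K$, so every vector of $K$ is supported on $Z$. ∎

**Lemma 9.** *The set $Z=Z(u,v)$ is a $(u,v)$-cut with $f_v(Z)\le\rho$.*

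*Proof.* The unit vector of $v$ belongs to $K$, and all vectors of $K$ vanish on $N[u]$. So $Z$ is a $(u,v)$-cut. Let $B$ be the component of $v$ in $Z$, and put
$$A=T\bigl[\,N[Z]\setminus N[v],\ Z\,\bigr].$$
After extension by zeros, the kernel of $A$ is exactly $K$. Since $\mathbb K$ is infinite, we can fix $z\in K$ whose support is all of $Z$.

We now bound the left kernel of $A$. Let $y$ satisfy $y^{\mathsf T}A=0$, and extend $y$ by zeros. For an edge $ab$, let $\partial$ be the formal derivative with respect to $t_{ab}$. Differentiating $Az=0$ gives $(\partial A)z+A(\partial z)=0$. Multiplying by $y^{\mathsf T}$ gives $y^{\mathsf T}(\partial A)z=0$. This says that
$$y_az_b=y_bz_a\qquad\text{for every edge }ab. \tag{2}$$
We draw three conclusions from (2).

- *The vector $y$ vanishes on $N(Z)$.* Indeed, each $a\in N(Z)$ has $z_a=0$ and has a neighbor $b$ with $z_b\ne0$.
- *On each component of $Z$, the vector $y$ is a scalar multiple of $z$.* In particular, $y$ vanishes on $B$, because $v$ is not a row of $A$ and so $y_v=0$.
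- *The vector $y$ vanishes on every even component $C\ne B$.* Suppose not. Since $y$ vanishes on $N(Z)$, its restriction to $C$ is a nonzero left null vector of $T[C,C]$. This matrix has even order and even rank, so its nullity is at least $2$. All vertices of $C$ are rows of $A$, since $N[v]\cap Z\subseteq B$, and these rows are zero in the columns $Z\setminus C$. Hence every left null vector of $T[C,C]$ extends by zeros to a left null vector of $A$. By the previous item, all of them are multiples of $z|_C$, a contradiction.

So the left kernel of $A$ has dimension at most $q$, the number of odd components of $Z$ other than $B$. Therefore
$$\dim K=|Z|-\operatorname{rank}A\ \le\ |Z|-\bigl(|N[Z]|-|N[v]|-q\bigr)\ =\ |N[v]|-f_v(Z).\qquad∎$$

Lemmas 8 and 9 show that $\rho=\lambda(u,v)=f_v(Z(u,v))$, and that $Z(u,v)$ lies in every cut of this value. This proves Proposition 5.

## 4 Finding an obstruction among the minimal cuts

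*Proof of Proposition 6.* Let $Z$ be a fragment that avoids $u$ and has $f(Z)\le k-1$. Write $Z_v=Z(u,v)$, and let $B_v$ be the component of $v$ in $Z_v$. Assume, for a contradiction, that $f(Z_v)\ge k$ for all $v\notin N[u]$. Then
$$\lambda(u,v)=f_v(Z_v)\ge f(Z_v)\ge k\qquad\text{for all }v\notin N[u]. \tag{3}$$
Let $C$ be a component of $Z$. If $C$ were even, then any $v\in C$ would have $f_v(Z)=f(Z)<k$, contrary to (3). So $C$ is odd.

*Step 1: for each $v\in C$, we have $\lambda(u,v)=k$, and $B_v$ is an even subset of $C$.* The set $Z$ is a $(u,v)$-cut of value $f(Z)+1\le k$. By (3), it follows that $\lambda(u,v)=k$ and that $Z$ attains this minimum. Proposition 5 gives $Z_v\subseteq Z$. Since $B_v$ is connected and contains $v$, we get $B_v\subseteq C$. Equality holds throughout (3), so $f_v(Z_v)=f(Z_v)$, which means that $B_v$ is even.

*Step 2: if $v\in C$ and $x\in B_v$, then $B_x\subseteq B_v$.* The vertices $x$ and $v$ lie in the same component of $Z_v$. So $Z_v$ is a $(u,x)$-cut of value $k$. By Step 1, $x\in C$ and $\lambda(u,x)=k$. Proposition 5 gives $Z_x\subseteq Z_v$, and connectivity gives $B_x\subseteq B_v$.

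*Step 3: counting.* Partition $C$ into the classes $[v]=\{x\in C:B_x=B_v\}$. Each set $B_v$ is a union of classes: if $x\in B_v$ and $y\in[x]$, then $y\in B_y=B_x\subseteq B_v$. One of these classes is $[v]$. Every other one is a class $[x]$ with $B_x\subsetneq B_v$.

Since $|B_v|$ is even, induction on $|B_v|$ shows that every class has even size. Hence $|C|$ is even, a contradiction. ∎

## 5 Computing the minimal cuts

### 5.1 Randomized computation

*Proof of Proposition 7(1).* Choose a prime $p$ with $30n^5<p\le60n^5$. Random sampling finds one in polylogarithmic time with probability at least $9/10$. Field operations then take constant time on a word RAM.

Since $G$ has a perfect matching, $\Omega=T^{-1}$ exists. The map $y\mapsto\Omega[V,N[v]]\,y$ is an isomorphism from the kernel of $\Omega[N[u],N[v]]$ onto $K(u,v)$. By Proposition 5,
$$\operatorname{rank}\Omega[N[u],N[v]]=\lambda(u,v). \tag{4}$$
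Moreover, adding the row of a vertex $x$ to this submatrix raises its rank if and only if some vector of $K(u,v)$ is nonzero at $x$. That is, it raises the rank exactly when $x\in Z(u,v)$.

**Compression.** Let $L$ be a $(k+1)\times n$ matrix and $R$ an $n\times(k+1)$ matrix of new indeterminates. Define
$$Y_v=\Omega[V,N[v]]\;R[N[v],\cdot\,],\qquad H_{uv}=L[\,\cdot,N[u]]\;Y_v[N[u],\cdot\,].$$
Write $\lambda=\lambda(u,v)$. When $\lambda\le k$, let $Y'_v$ and $H'_{uv}$ consist of the first $\lambda+1$ columns of these matrices. The following statements hold.

- (i) $H_{uv}$ has rank $\min(\lambda,k+1)$.
- (ii) If $\lambda\le k$, then $H'_{uv}$ and $Y'_v[N[u],\cdot\,]$ both have rank $\lambda$.
- (iii) If $\lambda\le k$, then $Y'_v[N[u]\cup\{x\},\cdot\,]$ has rank $\lambda+1$ for $x\in Z(u,v)$, and rank $\lambda$ for all other $x$.

The upper bounds follow from (4) and the remark after it. For each lower bound, specialize $L$ and $R$ to $0/1$ matrices that select a nonsingular submatrix of the required order.

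Now substitute independent uniform elements of $\mathbb F_p$ for all indeterminates. If $\det T$ stays nonzero, then no rank increases, and each rank in (i)–(iii) is preserved as long as one particular minor stays nonzero. After clearing the powers of $\det T$, each such minor is a nonzero polynomial of degree at most $(k+1)(n+1)\le n^2$. Counting $\det T$, at most $3n^3$ polynomials are involved. By the Schwartz–Zippel lemma, they all stay nonzero with probability at least $9/10$. We condition on this event.

**Recovering the cuts.** By (i), the rank of $H_{uv}$ tells us whether $\lambda\le k$, and if so it gives $\lambda$. In that case, the kernel of $H'_{uv}$ is spanned by a single vector $c_v$. The matrix $H'_{uv}$ is a left multiple of $Y'_v[N[u],\cdot\,]$, so by (ii) the two have the same kernel. By (iii), row $x$ of $Y'_v$ has a nonzero product with $c_v$ exactly when $x\in Z(u,v)$. Thus $Z(u,v)$ is the support of $Y'_vc_v$.

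The surplus of $Z(u,v)$ is either $\lambda-1$ or $\lambda$. By (1), the parity of $|N[Z(u,v)]|$ tells us which.

**Running time.** Computing $\Omega$ takes $O(n^\omega)$ time. Suppose first that $k\le n/2$, so that $|U|=O(1)$. Fix $u\in U$, and compute $W=L[\,\cdot,N[u]]\,\Omega[N[u],V]$ in $O(n^\omega)$ time. Then
$$H_{uv}=\sum_{x\in N[v]}W[\,\cdot,x]\,R[x,\cdot\,].$$
Let $J$ be the adjacency matrix of $G$ plus the identity. All the matrices $H_{uv}$ are obtained by multiplying $J$ with the $n\times(k+1)^2$ matrix whose row $x$ lists the entries of $W[\,\cdot,x]R[x,\cdot\,]$. This takes $O(n^\omega+k^2n^{\omega-1})$ time. Their ranks and the vectors $c_v$ take $O(nk^\omega)$ time in total, which is $O(k^2n^{\omega-1})$.

Next, pad the vectors $c_v$ with zeros to length $k+1$, and make them the columns of one matrix. Multiply this matrix by $R$ on the left. In the column of each $v$, set the entries outside $N[v]$ to zero. Then multiply by $\Omega$ on the left. The resulting columns are the vectors $Y'_vc_v$. One more product, of $J$ with the incidence vectors of their supports, gives all the sets $N[Z(u,v)]$. These steps take $O(n^\omega)$ time.

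Suppose now that $k>n/2$. Every vertex has fewer than $n-k$ non-neighbors, so there are $O(n)$ pairs $(u,v)$ in all. We treat each pair separately in $O(n^\omega)$ time. The total is $O(n^{\omega+1})=O(k^2n^{\omega-1})$. ∎

### 5.2 Deterministic computation

*Proof of Proposition 7(2).* For $I,J\subseteq V$, form the digraph with an arc $(x,y)$ whenever $xy\in E$, $x\in I$, and $y\in J$. An *even factor* is a vertex-disjoint union of directed paths and directed cycles of even length.

The rank of $T[I,J]$ equals the largest number of arcs in an even factor (cf. [7]). To see this, note that the terms in the expansion of a minor correspond to disjoint unions of paths and cycles. Terms with an odd cycle cancel in pairs. Conversely, in an even factor we can replace each even cycle by cycles of length two. The resulting term has a monomial that no other term of its minor shares.

Every directed cycle of this digraph lies in $I\cap J$, so its reversal is also present. Babenko [4] showed that if the reversal of every odd cycle of a digraph is present, then a maximum even factor can be found deterministically in $O(n^3\log n)$ time. So the rank of any submatrix of $T$ can be computed within this bound.

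Finally, $K(u,v)$ is the kernel of $T[V\setminus N[v],V\setminus N[u]]$, extended by zeros. A column $x$ belongs to $Z(u,v)$ exactly when deleting it leaves the rank unchanged. Thus at most $n+1$ rank computations suffice. ∎

## 6 Lower bounds for matching extension

An instance $\Gamma$ of *2-CSP* has a set of variables, an alphabet $\Sigma$, and $\ell\ge1$ constraints. A constraint $e$ names two distinct variables $x,y$ and a set $\Phi_e\subseteq\Sigma^2$ of allowed pairs. We write $\deg(x)$ for the number of constraints on $x$, and we assume that $\deg(x)\ge1$. Let $\mathrm{val}(\Gamma)$ be the largest fraction of the constraints that one assignment satisfies. We use three known facts.

- **(F1)** Deciding whether $\mathrm{val}(\Gamma)=1$ is W[1]-hard with parameter $\ell$, since it generalizes Clique. Under ETH, it has no $g(\ell)|\Gamma|^{o(\ell/\log\ell)}$-time algorithm [23].
- **(F2)** For every $\eta>0$, it is NP-hard to distinguish $\mathrm{val}(\Gamma)=1$ from $\mathrm{val}(\Gamma)\le\eta$ [3, 26].
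- **(F3)** Under ETH, for every $\eta>0$, these two cases cannot be distinguished in time $g(\ell)|\Gamma|^{O(1)}$. This is proved in [16] for some $\eta<1$. For the amplification to every $\eta$, see [8, Theorem 35].

### 6.1 The construction

As in the hardness proof for small Hall sets [13], we encode a choice of constraints as a set with few neighbors. Fix integers $r\ge1$ and $h\ge r\ell$. An *item* is a tuple $\alpha=(e,a,b,i)$, where $e$ is a constraint, $(a,b)\in\Phi_e$, and $1\le i\le r$. The graph $G(\Gamma,r,h)$ has vertex set $P\cup D\cup Q$, defined as follows.

- The set $P$ contains $h$ *hubs*, of which $r\ell$ are named $z_{e,i}$. It contains a *block* $P_{x,a}$ of $\deg(x)$ vertices for every variable $x$ and every $a\in\Sigma$. It also contains a *private vertex* $p_\alpha$ for every item $\alpha$.
- The only edges inside $P$ are the edges $z_{e,i}\,p_\alpha$, for $\alpha=(e,a,b,i)$.
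- The set $D$ contains a vertex $d_\alpha$ for every item $\alpha=(e,a,b,i)$. If $e$ is on $x,y$, then the neighbors of $d_\alpha$ are $p_\alpha$, all hubs, and the vertices of $P_{x,a}\cup P_{y,b}$.
- The set $Q$ is a clique whose vertices are adjacent to all of $P$. Its size is $|P|+2h$ or $|P|+2h+1$, whichever makes the total number of vertices even.

The graph is connected. For $J\subseteq D$, let $\sigma(J)=|N(J)|-|J|$, and let $\nu(J)$ be the size of a maximum matching in $G[N(J)]$. The private vertices give $\sigma(J)\ge0$.

**Lemma 10.** *The graph has a perfect matching. For $0\le k\le h$, it satisfies $\mathrm{ext}(G)<k$ if and only if some nonempty $J\subseteq D$ has*
$$\sigma(J)<k+\min\{k,\nu(J)\}. \tag{5}$$

*Proof.* Let $F$ be a matching with at most $h$ edges. We claim that $F$ extends if and only if $D\setminus V(F)$ can be matched into $P\setminus V(F)$. This is necessary because $N(D)\subseteq P$. It is sufficient because the remaining vertices of $P$ can be matched into $Q\setminus V(F)$, after which a clique of even size is left.

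By Hall's theorem, $F$ therefore fails to extend exactly when some nonempty $J\subseteq D\setminus V(F)$ satisfies
$$|V(F)\cap N(J)|>\sigma(J).$$
In particular, the empty matching extends.

Note that $h\le n/2-1$. So $\mathrm{ext}(G)<k$ holds exactly when some matching with at most $k$ edges fails to extend. Such a matching covers at most $k+\min\{k,\nu(J)\}$ vertices of $N(J)$, which gives (5).

Conversely, suppose that $J$ satisfies (5). Start with $\min\{k,\nu(J)\}$ disjoint edges inside $N(J)$. Add disjoint edges from uncovered vertices of $N(J)$ to $Q$, until there are $k$ edges or $N(J)$ is covered. The resulting matching misses $J$. It covers either $k+\min\{k,\nu(J)\}$ or $|N(J)|$ vertices of $N(J)$. Both numbers exceed $\sigma(J)$, so the matching does not extend. ∎

Consider a nonempty $J\subseteq D$. Let $A_x$ be the set of all $a\in\Sigma$ with $P_{x,a}\subseteq N(J)$. Let $c(J)$ be the number of constraints that occur in the items of $J$. Each such constraint has an allowed pair in $A_x\times A_y$. Put
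$$w(J)=\sum_x\deg(x)\,|A_x|=\sum_{e\text{ on }x,y}\bigl(|A_x|+|A_y|\bigr).$$
The set $N(J)$ has exactly $|J|$ private vertices, and the edges inside it form stars centered at hubs. Hence
$$\sigma(J)=h+w(J),\qquad\nu(J)\le r\,c(J),\qquad w(J)\ge2c(J). \tag{6}$$
If $\Gamma$ has a satisfying assignment, let $J^*$ consist of the vertices $d_\alpha$ whose items agree with it. Then
$$\sigma(J^*)=h+2\ell,\qquad\nu(J^*)=r\ell. \tag{7}$$

### 6.2 The exact problem

*Proof of Theorem 3.* Take $r=3$, $h=4\ell-1$, and $k=3\ell$. If $\Gamma$ is satisfiable, then (7) gives $\sigma(J^*)=6\ell-1$ and $\nu(J^*)=k$. So (5) holds, and $G$ is not $k$-extendable.

Conversely, let $J$ satisfy (5). By (6), we have $4\ell-1+w(J)<3\ell+3c(J)$, and so
$$2c(J)\le w(J)\le3c(J)-\ell .$$
This forces $c(J)=\ell$ and $w(J)=2\ell$. Thus every constraint occurs in $J$, and every $A_x$ is a singleton. These singletons form a satisfying assignment.

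The reduction takes polynomial time and has $k=3\ell$, so the theorem follows from (F1). ∎

### 6.3 The approximation threshold

*Proof of Theorem 2(2).* Fix an even constant $r\ge6$. Take $h=r\ell$ and $t=(r/2+1)\ell$.

Suppose that $\Gamma$ is satisfiable, and let $k=t+1$. Then $k\le h$. By (7), we have $\nu(J^*)\ge k$ and $\sigma(J^*)=2t<2k$. Lemma 10 gives $\mathrm{ext}(G)\le t$.

Suppose instead that $\mathrm{val}(\Gamma)\le r^{-5}$, and let $k=(r-2)\ell$. We claim that $\mathrm{ext}(G)\ge k$. Otherwise some $J$ satisfies (5), and (6) gives
$$r\ell+w(J)<k+\min\{k,\ r\,c(J)\}.$$
It follows that $w(J)<r\ell$ and $c(J)>2\ell/r$. By the first inequality, fewer than $\ell/r$ constraints have $|A_x|+|A_y|\ge r^2$. So more than $\ell/r$ constraints occur in $J$ and have $|A_x|,|A_y|<r^2$.

We finish with the usual decoding argument for label cover (see, e.g., [18]). Give each variable $x$ an independent uniform value from $A_x$, or an arbitrary value if $A_x$ is empty. Each of the above constraints is satisfied with probability greater than $r^{-4}$. Hence $\mathrm{val}(\Gamma)>r^{-5}$, a contradiction.

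The ratio between the two bounds is $(r-2)/(r/2+1)$, which tends to $2$. For $r$ large enough in terms of $\varepsilon$, it is at least $2-\varepsilon$, and also $t\ge1/\varepsilon$. The reduction takes polynomial time and has $t=O(\ell)$. The two claims now follow from (F2) and (F3). ∎
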